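# Sharp and Uniform Bounds for Algebraic Two-Level Schwarz Preconditioners

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies algebraic spectral coarse spaces for sparse symmetric positive definite (SPD) matrices. For the coarse space of Al Daas, Jolivet, Nataf, and Tournier, the known condition number bound is of order $\nu(1+\lambda_*\tau)$, where $\nu>1$ and $\tau\le1$ are local thresholds and $\lambda_*$ is a global eigenvalue. We lower this bound to order $\sqrt\nu+\lambda_*\tau^2$ and show that both terms are attained. We then remove $\lambda_*$. Applying $O(\log\lambda_*)$ local sweeps to the coarse basis leaves its dimension unchanged and gives a bound of order $\sqrt\nu$ for every SPD matrix, with thresholds that do not depend on the matrix entries. A computable test ends the sweeps. A second construction has nearly the smallest possible dimension, and the supports of its basis vectors are of optimal order. A convergence bound for nonsymmetric and indefinite matrices is also proved.

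## 1. Introduction

Let $A\in\mathbb R^{n\times n}$ be large and sparse, and suppose that

$$Ax=b$$

is to be solved by a Krylov method. When $A$ is SPD, the convergence of conjugate gradients with a preconditioner $M^{-1}$ is controlled by the condition number $\kappa(M^{-1}A)$. Two-level Schwarz preconditioners keep this number small by combining subdomain solves with a solve in a coarse space [6].

The GenEO coarse space [13] guarantees a prescribed condition number, but it requires unassembled local matrices. Several constructions avoid this requirement. The one in [2] needs expensive computations involving the whole matrix, and the one in [3] has cubic cost in each subdomain. The method of [7] applies to every SPD matrix, at the price of a second coarse space that is computed by global solves. The guarantees in [4], [8], and [18] concern diagonally dominant matrices, two-dimensional diffusion, and diagonally dominant M-matrices, respectively. The recent theory in [10] starts from a sparse Gram factor of $A$. The theory in [12] covers nonsymmetric matrices, but assumes a local positive semidefinite splitting of the norm and depends on the stability of the coarse projection.

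The closest earlier work is that of Al Daas, Jolivet, Nataf, and Tournier [1], whose coarse space is built from principal submatrices of $A$ alone. For every SPD matrix, their two-level additive preconditioner satisfies [1, Theorem 5.3]

$$\kappa(M_2^{-1}A)\le (k_c+1)\Big(2+(2k_c+1)\,\nu\,\big(k_c+\lambda_*(2\tau+\tau^2)\big)\Big).\tag{1.1}$$

Here $k_c$ is the number of colors of the decomposition, and $\nu,\tau$ are thresholds in two local eigenproblems. The global eigenvalue $\lambda_*$ can be arbitrarily large. To keep (1.1) bounded, one must take $\tau=O(1/\lambda_*)$, which enlarges the coarse space.

We improve on this result in four ways.

1. **A sharp bound for the same preconditioner** (Theorems 4.2 and 4.3). We prove
$$\kappa(M_2^{-1}A)\le(k_c+1)\big((2+\sqrt{k_c})\sqrt\nu+(k_c+1)\lambda_*\tau^2\big).$$
Both $\sqrt\nu$ and $\lambda_*\tau^2$ are attained up to absolute constants. In particular, no analysis can remove $\lambda_*$ for that coarse space.

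2. **A bound without $\lambda_*$** (Theorem 5.2). We reweight the local eigenproblems, fix $\tau=1/(2\sqrt{k_c})$, and smooth the selected vectors. For every SPD matrix, this gives
$$\kappa(M_2^{-1}A)\le(k_c+1)\big(4(2+\sqrt{k_c})\sqrt\nu+2\big).$$
The construction needs no estimate of $\lambda_*$ and no solve with $A$.

3. **A guarantee on the dimension** (Theorem 6.3). For any $K\ge1$, a locally supported coarse space achieves $\kappa\le22(k_c+1)K$. Its dimension is at most $\chi$ times that of *any* coarse space achieving $\kappa\le K$, where $\chi$ depends only on the graph of the subdomains.

4. **General matrices** (Theorem 7.1). After smoothing, the singular vector coarse space that [1] proposes without analysis has a proven convergence rate.

The price of the last three results is that the supports of the basis vectors grow logarithmically. Section 6.3 shows that, in the SPD results, this is unavoidable.

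Several ingredients are borrowed. The local operators and the decomposition in Section 3 come from [1]. Spectral approximation of local harmonic functions goes back to [5], and its link with restricted additive Schwarz is used in [12, 14]. Improving a coarse basis by an iteration is the idea of smoothed aggregation [15]. For elliptic equations, bases with logarithmically growing supports are known from localized orthogonal decomposition [9, 11], and related bases serve as Schwarz coarse spaces in [16]. Those analyses use the finite element structure, whereas we use only the entries of $A$.

Section 2 fixes the notation, and Section 3 derives a splitting of the identity from the local eigenproblems. Section 4 proves the sharp bound. Section 5 removes $\lambda_*$, and Section 6 addresses the dimension. Section 7 treats general matrices, and Section 8 concludes.

## 2. Background

### 2.1. Notation

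The matrix $A$ is SPD until Section 7. Let $\mathcal I_1,\dots,\mathcal I_N$ partition $\{1,\dots,n\}$, and let $\delta\ge1$. The sets $\Omega_i$ and $\Omega_i^\circ$ consist of the nodes within distance $\delta$ and $\delta-1$ of $\mathcal I_i$ in the undirected sparsity graph of $A$. Their restriction matrices are $R_i$ and $R_i^\circ$, and we set

$$A_{ii}=R_iAR_i^\top,\qquad A_{ii}^\circ=R_i^\circ AR_i^{\circ\top},\qquad \Gamma_i=\Omega_i\setminus\Omega_i^\circ .$$

The diagonal matrix $D_i$ equals one on $\mathcal I_i$ and zero on the rest of $\Omega_i$, so that $\sum_iR_i^\top D_iR_i=I$.

Two subdomains $\Omega_i,\Omega_j$ are *adjacent* if they intersect or are joined by an edge of the sparsity graph. This defines the *subdomain graph*, which we color properly with $k_c$ colors. The eigenvalue in (1.1) is

$$\lambda_*=\lambda_{\max}(A^{-1}S),\qquad S=\sum_{i=1}^NR_i^\top A_{ii}R_i .$$

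We write $\langle u,v\rangle_X=u^\top Xv$ and $\|u\|_X^2=u^\top Xu$. The relation $X\preceq Y$ means that $Y-X$ is positive semidefinite. Finally, $\operatorname{bd}(X)$ is the block diagonal part of $X$ with respect to $\mathcal I_1,\dots,\mathcal I_N$.

### 2.2. One- and two-level Schwarz

The matrix $P_i=R_i^\top A_{ii}^{-1}R_iA$ is the $A$-orthogonal projection onto the vectors supported in $\Omega_i$. The one-level operator and its associated norm are

$$T=\sum_{i=1}^NP_i,\qquad t(u)=\langle Tu,u\rangle_A^{1/2}=\Big(\sum_{i=1}^N\|P_iu\|_A^2\Big)^{1/2}.$$

Given a coarse space $V_0$, let $P_0$ be the $A$-orthogonal projection onto it. The two-level additive preconditioner satisfies $M_2^{-1}A=P_0+T$. We denote the ratio of the extreme eigenvalues of this operator by $\kappa(V_0)$. The following facts are standard.

**Lemma 2.1.** *For all $u,y,v\in\mathbb R^n$:*

(a) *$t(u)^2\le k_c\|u\|_A^2$, and $1\le\lambda_{\max}(P_0+T)\le k_c+1$.*

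(b) *$A\preceq k_c\operatorname{bd}(A)$ and $S\preceq k_c\operatorname{bd}(S)$.*

(c) *$\langle u,y\rangle_A\le t(u)\,\|y\|_{\operatorname{bd}(A)}$.*

(d) *There is a decomposition $v=\sum_{i=0}^Nv_i$ with $v_i\in\operatorname{range}P_i$ and $\sum_{i=0}^N\|v_i\|_A^2\le\kappa(V_0)\|v\|_A^2$.*

*Proof.* (a) The sum of the $P_i$ of one color is an $A$-orthogonal projection.

(b) Split a vector into $k_c$ pieces according to the colors of the sets $\mathcal I_i$, and apply the Cauchy–Schwarz inequality. Neither $A$ nor $S$ couples two sets of the same color.

(c) Let $y_i$ equal $y$ on $\mathcal I_i$ and vanish elsewhere. Then $\langle u,y\rangle_A=\sum_i\langle P_iu,y_i\rangle_A$ and $\sum_i\|y_i\|_A^2=\|y\|^2_{\operatorname{bd}(A)}$.

(d) Take $v_i=P_i(P_0+T)^{-1}v$. Then $\sum_i\|v_i\|_A^2=\langle(P_0+T)^{-1}v,v\rangle_A$, and $1/\lambda_{\min}(P_0+T)\le\kappa(V_0)$ by (a). ∎

## 3. Local projections and a splitting of the identity

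### 3.1. The harmonic projection

For a vector $v$ on $\Omega_i$, let $\Pi_iv$ be the vector that agrees with $v$ on $\Gamma_i$ and for which $A_{ii}\Pi_iv$ vanishes on $\Omega_i^\circ$.

**Lemma 3.1.** *We have*

$$R_i^\top(I-\Pi_i)R_i=R_i^{\circ\top}(A_{ii}^\circ)^{-1}R_i^\circ A.\tag{3.1}$$

*Consequently, $\sum_i\|(I-\Pi_i)R_iu\|_{A_{ii}}^2\le t(u)^2$ for every $u$.*

*Proof.* The vector $y=(I-\Pi_i)R_iu$ vanishes on $\Gamma_i$. On $\Omega_i^\circ$ we have $A_{ii}y=A_{ii}R_iu=Au$, because all neighbors of $\Omega_i^\circ$ lie in $\Omega_i$. This proves (3.1). The right-hand side of (3.1) is the $A$-orthogonal projection onto a subspace of $\operatorname{range}P_i$, so $\|y\|_{A_{ii}}\le\|P_iu\|_A$. ∎

In [1], the same sum is bounded by $k_c\|u\|_A^2$. Keeping $t(u)$ is what will replace $\nu$ by $\sqrt\nu$.

### 3.2. Weighted eigenproblems

Let $B$ be a symmetric block diagonal matrix and $\omega$ a number such that

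$$\operatorname{bd}(A)\preceq B,\qquad S\preceq\omega B.$$

By Lemma 2.1(b), both of the following choices are admissible.

- $B=\operatorname{bd}(A)$, with $\omega=k_c\lambda_{\max}(\operatorname{bd}(A)^{-1}\operatorname{bd}(S))$. This number can be computed block by block.
- $B=\operatorname{bd}(S)$, with $\omega=k_c$. Here $B\succeq\operatorname{bd}(A)$, since the $i$th term of $S$ contributes the $i$th block of $A$ and the other terms are positive semidefinite.

The second choice needs no additional matrix entries. It multiplies each entry $a_{pq}$ of $\operatorname{bd}(A)$ by the number of overlapping subdomains that contain both $p$ and $q$.

Fix $\nu\ge1$ and $\tau>0$, set $B_{ii}=R_iBR_i^\top$, and consider

$$D_iB_{ii}D_i\,z=\lambda A_{ii}z,\qquad \Pi_i^\top D_iB_{ii}D_i\Pi_i\,w=\sigma^2A_{ii}w.\tag{3.2}$$

The columns of $Z_i$ are the $A_{ii}$-orthonormal eigenvectors with $\lambda>\nu$, and those of $W_i$ are the ones with $\sigma>\tau$. Define

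$$V^{(0)}=\bigoplus_{i=1}^N\operatorname{range}\big(R_i^\top D_i\,[\,\Pi_iW_i,\ Z_i\,]\big).$$

For $B=\operatorname{bd}(A)$, this is exactly the coarse space in (1.1).

### 3.3. The splitting

Set $\theta=\tau\sqrt\omega$ and

$$
\begin{aligned}
L&=\sum_iR_i^\top D_i(I-Z_iZ_i^\top A_{ii})(I-\Pi_i)R_i,\\
E&=\sum_iR_i^\top D_i\Pi_i(I-W_iW_i^\top A_{ii})R_i,\\
C&=\sum_iR_i^\top D_i\big(Z_iZ_i^\top A_{ii}(I-\Pi_i)+\Pi_iW_iW_i^\top A_{ii}\big)R_i .
\end{aligned}
$$

**Proposition 3.2.** *We have $I=L+C+E$ and $\operatorname{range}C\subseteq V^{(0)}$. For every $u$,*

$$\|Lu\|_B\le\sqrt\nu\,t(u),\qquad\|Eu\|_B\le\tau\sqrt{\lambda_*}\,\|u\|_A,\qquad\|Eu\|_B\le\theta\|u\|_B .$$

*Proof.* The first two claims follow from the definitions. Expanding a local vector $v$ in the eigenvectors of (3.2) gives

$$\|D_i(I-Z_iZ_i^\top A_{ii})v\|_{B_{ii}}^2\le\nu\|v\|_{A_{ii}}^2,\qquad\|D_i\Pi_i(I-W_iW_i^\top A_{ii})v\|_{B_{ii}}^2\le\tau^2\|v\|_{A_{ii}}^2 .$$

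The $i$th terms of $Lu$ and $Eu$ are supported in $\mathcal I_i$, so different terms are $B$-orthogonal. Lemma 3.1 now gives the bound for $L$. Likewise, $\|Eu\|_B^2\le\tau^2\|u\|_S^2$, and it remains to use $S\preceq\lambda_*A$ and $S\preceq\omega B$. ∎

## 4. Two-level theory

### 4.1. The condition number

We estimate the smallest eigenvalue of $P_0+T$ directly.

**Proposition 4.1.** *Let $\alpha\ge1$ and $\beta\ge0$. Suppose that for every $u$ there is a $u_0\in V_0$ with*

$$\|u-u_0\|_B\le\alpha\,t(u)+\beta\|u\|_A .$$

*Then $\kappa(V_0)\le(k_c+1)\big((2+\sqrt{k_c})\alpha+(k_c+1)\beta^2\big)$.*

*Proof.* Write $p=\|P_0u\|_A$, $t=t(u)$, and $w=u-P_0u$. By Lemma 2.1(a), $t(w)\le t+\sqrt{k_c}\,p$. Since $w$ is $A$-orthogonal to $V_0$, we have $\|w\|_A^2=\langle w,u-u_0\rangle_A$. Lemma 2.1(c) therefore yields

$$\|u\|_A^2=p^2+\|w\|_A^2\le p^2+(t+\sqrt{k_c}\,p)(\alpha t+\beta\|u\|_A).$$

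The terms on the right satisfy

$$
\begin{aligned}
p^2+\alpha t^2+\alpha\sqrt{k_c}\,pt&\le\alpha\big(1+\tfrac12\sqrt{k_c}\big)(p^2+t^2),\\
\beta(t+\sqrt{k_c}\,p)\|u\|_A&\le\tfrac12(k_c+1)\beta^2(p^2+t^2)+\tfrac12\|u\|_A^2 .
\end{aligned}
$$

Hence

$$\|u\|_A^2\le\big((2+\sqrt{k_c})\alpha+(k_c+1)\beta^2\big)(p^2+t^2).$$

As $p^2+t^2=\langle(P_0+T)u,u\rangle_A$, this bounds the smallest eigenvalue. Lemma 2.1(a) bounds the largest. ∎

**Theorem 4.2.** *For every SPD matrix and all $\nu\ge1$, $\tau>0$,*

$$\kappa(V^{(0)})\le(k_c+1)\big((2+\sqrt{k_c})\sqrt\nu+(k_c+1)\lambda_*\tau^2\big).\tag{4.1}$$

*In particular, (4.1) holds for the preconditioner of [1].*

*Proof.* By Proposition 3.2, Proposition 4.1 applies with $u_0=Cu$, $\alpha=\sqrt\nu$, and $\beta=\tau\sqrt{\lambda_*}$. ∎

The bound (4.1) is smaller than (1.1) for all values of the parameters, since $2+\sqrt{k_c}\le(2k_c+1)k_c$.

### 4.2. Sharpness

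**Theorem 4.3.** *Let $\nu\ge6$, $0<\tau\le1$, and $B=\operatorname{bd}(A)$. The following examples have $N=k_c=\delta=2$.*

(a) *There are SPD matrices with arbitrarily large $\lambda_*$ and $\kappa(V^{(0)})\ge\lambda_*\tau^2/9$.*

(b) *There is an SPD matrix, independent of $\tau$, with $\kappa(V^{(0)})\ge\sqrt\nu/27$.*

*Proof.* (a) Put $\gamma=2/\tau^2$. Let $A$ be $\epsilon I$ plus the Laplacian of a path with six nodes and edge weights $\gamma,1,1,1,\gamma$. Take $\mathcal I_1=\{1,2,3\}$ and $\mathcal I_2=\{4,5,6\}$. At $\epsilon=0$, the local matrix is still SPD:

$$\|v\|_{A_{11}}^2=\gamma(v_1-v_2)^2+(v_2-v_3)^2+(v_3-v_4)^2+(v_4-v_5)^2+\gamma v_5^2 .$$

Moreover, $\Pi_1v$ is the constant vector with value $v_5$. Thus

$$
\begin{aligned}
\|D_1v\|_{A_{11}}^2&=\gamma(v_1-v_2)^2+(v_2-v_3)^2+v_3^2\le3\|v\|_{A_{11}}^2,\\
\|D_1\Pi_1v\|_{A_{11}}^2&=v_5^2\le\tfrac12\tau^2\|v\|_{A_{11}}^2 .
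\end{aligned}
$$

By symmetry and continuity, $V^{(0)}=\{0\}$ for small $\epsilon>0$.

The vector $\mathbf 1$ of ones has energy $\|\mathbf 1\|_A^2=6\epsilon$. In any decomposition of $\mathbf 1$ into two local vectors, each of them equals one at one end of the path and zero at the other. Each therefore has energy at least $(3+2/\gamma)^{-1}\ge1/4$. Lemma 2.1(d) gives $\kappa(V^{(0)})\ge1/(12\epsilon)$.

As $\epsilon\to0$, we have $\epsilon A^{-1}\to\mathbf 1\mathbf 1^\top/6$ and $\mathbf 1^\top S\mathbf 1\to2\gamma$. Hence $\epsilon\lambda_*\tau^2\to2/3$, and the claim holds for small $\epsilon$.

(b) Put $\gamma=\nu/6\ge1$ and $\mu=\gamma^{-1/2}$. For $i=1,2$, let $\mathcal I_i$ carry four unknowns $(z_i,x_i,y_i,s_i)$. Define an SPD matrix by

$$
\begin{aligned}
\|u\|_A^2&=e_1+e_2+\gamma(y_1-y_2)^2+\gamma(s_1+s_2)^2,\\
e_i&=\mu z_i^2+(x_i-z_i)^2+(y_i-x_i)^2+(s_i-y_i+x_i)^2 .
\end{aligned}
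$$

Then $\Omega_1$ contains every unknown except $z_2$, and $\Gamma_1=\{x_2\}$. The second subdomain is symmetric to the first.

If $z_2=0$, the Cauchy–Schwarz inequality gives

$$s_1^2\le2\|u\|_A^2,\qquad y_1^2\le3\|u\|_A^2,\qquad z_1^2\le5\|u\|_A^2.\tag{4.2}$$

For such $u$, we get $\|D_1R_1u\|_{A_{11}}^2=e_1+\gamma(y_1^2+s_1^2)\le(1+5\gamma)\|u\|_A^2\le\nu\|u\|_A^2$. Hence $Z_1$ and $Z_2$ are empty.

The range of $\Pi_1$ is spanned by the vector with

$$(z_1,x_1,y_1,s_1)=h:=(1,\,1+\mu,\,1+2\mu,\,\mu),\qquad y_2=y_1+\mu/\gamma,\quad x_2=y_2+\mu,\quad s_2=-\mu .$$

Indeed, the three squares involving $s_1$ or $s_2$ vanish at this vector. The remaining terms describe a weighted path that carries the constant flux $\mu$ between $z_1$ and $x_2$, balanced at $z_1$ by the term $\mu z_1^2$.

Whatever the value of $\tau$, every coarse vector thus has the form $v_0=(ah,bh)$, and

$$\|v_0\|_A^2\ge\gamma(1+2\mu)^2(a-b)^2+\gamma\mu^2(a+b)^2\ge2a^2 .$$

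Let $v$ have $z_i=x_i=y_i=1$ and $s_i=0$, so that $\|v\|_A^2=2\mu$. Write $v=v_0+v_1+v_2$ as in Lemma 2.1(d). The $z_1$-component of $v_2$ is zero, so (4.2) gives $1\le\|v_0\|_A/\sqrt2+\sqrt5\,\|v_1\|_A$. Therefore $\|v_0\|_A^2+\|v_1\|_A^2\ge2/11$, and

$$\kappa(V^{(0)})\ge\frac1{11\mu}\ge\frac{\sqrt\nu}{27}.\qquad∎$$

The experiments in [1] showed no benefit from the first eigenproblem in (3.2). Part (b) shows that the additive method cannot do without it in general, even if all harmonic vectors are kept.

## 5. Smoothing the coarse space

By Theorem 4.3(a), removing $\lambda_*$ requires a different coarse space. We change the basis vectors and keep their number. The last estimate in Proposition 3.2 makes this possible: the discarded part $E$ is a contraction under a condition on $\tau$ that does not involve $\lambda_*$.

### 5.1. The smoothed space

Assume $\theta<1$. For $m\ge0$, define

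$$F_m=I+E+\dots+E^m,\qquad V^{(m)}=F_mV^{(0)} .$$

The matrix $F_m=(I-E)^{-1}(I-E^{m+1})$ is invertible, so $\dim V^{(m)}=\dim V^{(0)}$.

One application of $E$ consists of a low-rank update and a solve with $A_{ii}^\circ$ in each subdomain that the vector touches. A basis vector supported in $\mathcal I_i$ is mapped by $F_m$ to a vector supported within distance $m$ of $i$ in the subdomain graph. These sweeps are needed only during the setup.

**Proposition 5.1.** *If $\theta<1$, then*

$$\kappa(V^{(m)})\le(k_c+1)\Big(\frac{(2+\sqrt{k_c})\sqrt\nu}{1-\theta}+(k_c+1)\lambda_*\tau^2\theta^{2m}\Big).$$

*Proof.* Since $F_m(L+C)=F_m(I-E)=I-E^{m+1}$, we have

$$u-F_mCu=F_mLu+E^m(Eu).$$

By Proposition 3.2, Proposition 4.1 applies with $u_0=F_mCu$, $\alpha=\sqrt\nu/(1-\theta)$, and $\beta=\theta^m\tau\sqrt{\lambda_*}$. ∎

### 5.2. A stopping test and the uniform bound

Let the columns of $U$ be a basis of $V^{(0)}$, each supported in one set $\mathcal I_i$. We increase $m$ until

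$$16k_c\,(E^{m+1}U)^\top B\,(E^{m+1}U)\preceq(F_mU)^\top A\,(F_mU).\tag{5.1}$$

The right-hand side is the current coarse matrix, and $E^{m+1}U$ is the next update of the basis. The test therefore requires one symmetric factorization of the size of the coarse problem.

**Theorem 5.2.** *Let $A$ be any SPD matrix and let $\nu\ge1$. Choose $B=\operatorname{bd}(S)$ and $\tau=1/(2\sqrt{k_c})$. Whenever (5.1) holds,*

$$\kappa(V^{(m)})\le(k_c+1)\big(4(2+\sqrt{k_c})\sqrt\nu+2\big).\tag{5.2}$$

*Moreover, (5.1) holds for every $m\ge\log_2(6\sqrt{\lambda_*})$.*

*Proof.* Here $\theta=1/2$. Given $u$, put $y=Cu$, $u_0=F_my$, and $e=\|u-u_0\|_B$. Then

$$(I-E)(u-u_0)=(Lu+y)-(y-E^{m+1}y)=Lu+E^{m+1}y .$$

Since $y\in V^{(0)}$, Proposition 3.2 and (5.1) give

$$\frac e2\le\sqrt\nu\,t(u)+\frac{\|u_0\|_A}{4\sqrt{k_c}} .$$

By Lemma 2.1(b), $\|u_0\|_A\le\|u\|_A+\sqrt{k_c}\,e$. It follows that

$$e\le4\sqrt\nu\,t(u)+\|u\|_A/\sqrt{k_c}.$$

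Proposition 4.1 and $(k_c+1)/k_c\le2$ prove (5.2).

For the second claim, let $y\in V^{(0)}$ and $x=F_my$. We have $\|F_m^{-1}\|_B\le(1+\theta)/(1-\theta^{m+1})\le3$, and $F_m$ commutes with $E$. Hence

$$\|E^{m+1}y\|_B=\|F_m^{-1}E^m(Ex)\|_B\le3\theta^m\tau\sqrt{\lambda_*}\,\|x\|_A .$$

The right-hand side is at most $\|x\|_A/(4\sqrt{k_c})$ once $2^m\ge6\sqrt{\lambda_*}$. ∎

*Remark 5.3.* At equal thresholds, the weight $\operatorname{bd}(S)$ may select more eigenvectors than $\operatorname{bd}(A)$. However, the proof of (5.2) uses only $\theta\le1/2$. It therefore also applies to the unmodified eigenvectors of [1], with the locally computable threshold $\tau=1/(2\sqrt\omega)$. Since $\omega\ge k_c$ in that case, the bound on $m$ holds as well.

## 6. A coarse space of near-minimal dimension

The dimension in Theorem 5.2 is determined by local data, but we have not compared it with the best possible one. This section gives a second construction, with eigenproblems on larger patches, for which such a comparison holds.

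### 6.1. A lower bound and a polynomial filter

Fix $K\ge1$, and let $d(K)$ be the number of eigenvalues of $T$ below $1/K$. The next observation is the usual argument for the optimality of global eigenvectors; compare [17].

**Lemma 6.1.** *If $\kappa(V_0)\le K$, then $\dim V_0\ge d(K)$.*

*Proof.* Otherwise, the span of those $d(K)$ eigenvectors contains a nonzero $u$ with $P_0u=0$. Then $\lambda_{\min}(P_0+T)<1/K$, while $\lambda_{\max}(P_0+T)\ge1$. ∎

Our filter combines two classical devices, the Fejér kernel and majority amplification.

**Lemma 6.2.** *For every integer $s\ge1$, there is a polynomial $\varphi$ of degree at most $6s\sqrt{k_cK}$ such that*

$$0\le\varphi(\lambda)\le1\ \text{ and }\ 1-\varphi(\lambda)\le11K\lambda\ \text{ on }[0,k_c],\qquad\varphi(\lambda)\le2^{-s}\ \text{ on }[1/K,k_c].$$

*Proof.* Let $j=\lceil3\sqrt{k_cK}\,\rceil\le4\sqrt{k_cK}$, and write $\lambda=k_c\sin^2\phi$. The function

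$$q(\lambda)=\frac{\sin^2j\phi}{j^2\sin^2\phi}=\frac1{j^2}\sum_{a,b=1}^j\cos\big(2(a-b)\phi\big)$$

is a polynomial in $\lambda$ of degree $j-1$, with values in $[0,1]$ on $[0,k_c]$. For $\lambda\ge1/K$, we have $q\le k_c/(j^2\lambda)\le1/9$. Also,

$$1-q\le\frac2{j^2}\sum_{a,b=1}^j(a-b)^2\sin^2\phi=\frac{j^2-1}3\sin^2\phi\le\frac{16}3K\lambda .$$

Set

$$\varphi=\sum_{r=s}^{2s}\binom{2s}rq^r(1-q)^{2s-r}.$$

This is the probability of at least $s$ successes in $2s$ independent trials with success probability $q$. Its degree is at most $2s(j-1)$, and $\varphi\le(4q)^s$. Markov's inequality for the number of failures gives $1-\varphi\le2(1-q)$. ∎

### 6.2. The filtered coarse space

Let $c$ be a doubling constant of the subdomain graph: every ball can be covered by $c$ balls of half its radius. Put $\chi=c^4$. For a regular grid of subdomains in fixed dimension, with overlap at most a fixed multiple of their width, $\chi$ is bounded independently of $N$.

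Let $\Lambda$ be any upper bound for $1/\lambda_{\min}(T)$. By Lemma 2.1(c) with $y=u$, any upper bound for $\kappa_2(A)$ will do. Let $s$ be the least integer with $4^s\ge16\chi k_c\Lambda$. Take $\varphi$ from Lemma 6.2, and set $\ell=\lfloor6s\sqrt{k_cK}\rfloor$.

Choose a maximal set of subdomains, called centers, at mutual distances greater than $\ell$. Assign each subdomain to a nearest center. This gives clusters $\mathcal C_a$, each within distance $\ell$ of its center.

Two clusters at distance at most $2\ell+1$ have centers at distance at most $8\ell$. A ball of radius $8\ell$ is covered by $\chi$ balls of radius $\ell/2$, each containing at most one center. A greedy coloring with $\chi$ colors therefore places clusters of the same color at distances greater than $2\ell+1$.

Let $J_a$ be the horizontal concatenation of the matrices $R_i^\top A_{ii}^{-1/2}$ for $i\in\mathcal C_a$, and let $G_a=\varphi(T)J_a$. Define

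$$V_K=\sum_a\operatorname{span}\{G_ax:\ G_a^\top AG_ax=\lambda x,\ \lambda>k_c4^{-s}\}.\tag{6.1}$$

Since $P_iP_j=0$ for distinct nonadjacent subdomains, $G_a$ involves only the subdomains within distance $\ell$ of $\mathcal C_a$. The eigenproblems in (6.1) are thus local and independent of one another.

**Theorem 6.3.** *For every SPD matrix and every $K\ge1$,*

$$\kappa(V_K)\le22(k_c+1)K,\qquad\dim V_K\le\chi\,d(K)\le\chi\min\{\dim V_0:\ \kappa(V_0)\le K\}.$$

*Each spanning vector in (6.1) is supported in a ball of the subdomain graph of radius $2\ell=O\big(\sqrt{k_cK}\log(2\chi k_c\Lambda)\big)$.*

*Proof.* The claim on the supports follows from the construction. The construction also gives $G_a^\top AG_b=0$ for distinct clusters of the same color. Let $J$ be the concatenation of all the $J_a$, and let $G=\varphi(T)J$. Note that $JJ^\top A=T$.

*Dimension.* The nonzero eigenvalues of $G^\top AG$ are those of $GG^\top A=T\varphi(T)^2$. By Lemma 6.2, at most $d(K)$ of them exceed $k_c4^{-s}$. The matrices $G_a^\top AG_a$ of one color form a block diagonal principal submatrix of $G^\top AG$. By Cauchy interlacing, each color contributes at most $d(K)$ vectors to (6.1). Lemma 6.1 gives the last inequality.

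*Condition number.* Given $u$, let $x=J^\top AT^{-1}u$. Then $Jx=u$ and $\|x\|_2^2=\langle T^{-1}u,u\rangle_A\le\Lambda\|u\|_A^2$.

Let $x_a'$ be the orthogonal projection of the block $x_a$ onto the eigenvectors discarded in (6.1), and put $g=\sum_aG_ax_a'$. Then $\varphi(T)u-g\in V_K$. Grouping the clusters by color gives

$$\|g\|_A^2\le\chi\sum_a\|G_ax_a'\|_A^2\le\chi k_c4^{-s}\Lambda\|u\|_A^2\le\tfrac1{16}\|u\|_A^2 .$$

With $p=\|P_0u\|_A$ and $\|\varphi(T)\|_A\le1$, we obtain

$$\langle u,\varphi(T)u\rangle_A=\langle P_0u,\varphi(T)u\rangle_A+\langle u-P_0u,g\rangle_A\le p\|u\|_A+\tfrac14\|u\|_A^2\le p^2+\tfrac12\|u\|_A^2 .$$

Lemma 6.2 also gives $\langle u,(I-\varphi(T))u\rangle_A\le11K\,t(u)^2$. Adding the two estimates yields $\|u\|_A^2\le22K(p^2+t(u)^2)$. Lemma 2.1(a) completes the proof. ∎

### 6.3. The supports must grow

For $0<\rho<1$ and $0<\epsilon\le1$, define a tridiagonal SPD matrix by

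$$\|u\|_A^2=\epsilon u_1^2+\sum_{j=1}^{n-1}(u_{j+1}-\rho u_j)^2.\tag{6.2}$$

Take $\mathcal I_i=\{i\}$ and $\delta=1$. Then $k_c=4$, and $\chi$ is bounded by an absolute constant.

**Proposition 6.4.** *For the matrix (6.2), suppose that all vectors of $V_0$ are supported in a common set of $w\le n-4$ nodes. Then*

$$\kappa(V_0)\ge\frac{\rho^{2w+6}}{9\epsilon}.$$

*Proof.* There is a node $j$ with $4\le j\le w+4$ at which all coarse vectors vanish. At most three subdomains contain $j$. A vector $y$ supported in one of them vanishes at $j-3$, so

$$y_j^2=\Big(\sum_{k=j-3}^{j-1}\rho^{\,j-1-k}(y_{k+1}-\rho y_k)\Big)^2\le3\|y\|_A^2 .$$

The vector $v=(1,\rho,\dots,\rho^{n-1})^\top$ has $\|v\|_A^2=\epsilon$. Evaluating its decomposition from Lemma 2.1(d) at node $j$ gives $\rho^{2j-2}\le9\kappa(V_0)\epsilon$. ∎

We apply this to both constructions, with $n$ large. For $\epsilon=1$, the spectrum of $A$ lies in $[(1-\rho)^2,4]$. For general $\epsilon$, it follows that $A\succeq\epsilon(1-\rho)^2I$. By interlacing, the second smallest eigenvalue of $A$ is at least $(1-\rho)^2$.

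*The radius in Theorem 6.3.* Let $K\ge8$ and $1-\rho=\sqrt{2/K}$. We have $\sum_iR_i^\top A_{ii}^{-1}R_i\succeq\operatorname{bd}(A)^{-1}\succeq I/2$. Hence $d(K)\le1$, and $\Lambda=K/\epsilon$ is admissible. Since $\ln(1/\rho)\le2(1-\rho)$, any space with $\kappa(V_0)\le22(k_c+1)K=110K$ satisfies

$$w+3\ge\sqrt{K/32}\,\ln\frac{\Lambda}{990K^2}.$$

If its dimension is at most $\chi$, every basis contains a vector with at least $w/\chi$ nonzero entries. The order $\sqrt K\log\Lambda$ of the radius is therefore optimal as $\Lambda\to\infty$.

*The number of sweeps in Theorem 5.2.* Let $\rho=1/12$, $\nu\ge4$, and $\tau=1/4$. For $i\ge3$, we have $A_{ii}\succeq(1-\rho)^2I$, and the $i$th diagonal entry of $\operatorname{bd}(S)$ is at most $3a_{ii}$, with $1\le a_{ii}\le1+\rho^2$. The eigenvalues in (3.2) then satisfy

$$\lambda\le\frac{3(1+\rho^2)}{(1-\rho)^2}<4,\qquad\sigma^2\le\frac{6\rho^2}{(1-\rho)^2}<\frac1{16}.$$

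Only the first two subdomains can contribute, so $\dim V^{(m)}\le2$. Also $S\preceq12I$, so $\lambda_*\le15/\epsilon$. By Proposition 6.4, any coarse space of this dimension with a bounded condition number needs supports of size $\Omega(\log\lambda_*)$.

## 7. Extension to nonsymmetric and indefinite matrices

Now let $A$ and the matrices $A_{ii}^\circ$ be nonsingular, but otherwise arbitrary. The definition of $\Pi_i$ and the identity (3.1) remain valid. As in [1, Section 6], let the columns of $U_i$ be the left singular vectors of $D_i\Pi_i$ with singular values greater than $\tau$. Set $V^{(0)}=\bigoplus_i\operatorname{range}(R_i^\top U_i)$ and

$$C=\sum_iR_i^\top U_iU_i^\top D_i\Pi_iR_i,\qquad E=\sum_iR_i^\top(I-U_iU_i^\top)D_i\Pi_iR_i .$$

Define $F_m$ and $V^{(m)}$ from this $E$ as before. The restricted additive Schwarz preconditioner on the sets $\Omega_i^\circ$ is

$$M_{\rm RAS}^{-1}=\sum_i(R_i^\top D_iR_i)\,R_i^{\circ\top}(A_{ii}^\circ)^{-1}R_i^\circ .$$

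We assume that it is nonsingular, which is automatic for $\delta=1$. By (3.1),

$$H:=M_{\rm RAS}^{-1}A=I-C-E.$$

One step of the two-level iteration first adds the preconditioned residual $r=M_{\rm RAS}^{-1}(b-Ax)$ to $x$. It then adds the vector of $V^{(m)}$ that minimizes the Euclidean norm of the new preconditioned residual. This coarse least-squares problem always has a unique solution. If $Q$ is the orthogonal projection onto $HV^{(m)}$, the step maps $r$ to $(I-Q)(I-H)r$.

**Theorem 7.1.** *If $\theta:=\tau\sqrt{k_c}<1$, then*

$$\|(I-Q)(I-H)\|_2\le\theta+\kappa_2(H)\,\|C\|_2\,\theta^{m+1}.$$

*Proof.* The terms of $Eu$ have disjoint supports, and each node lies in at most $k_c$ subdomains. Thus $\|Eu\|_2^2\le\tau^2\sum_i\|R_iu\|_2^2\le\theta^2\|u\|_2^2$.

Given $r$, put $y=H^{-1}Cr$. Then $(I-E)y=Hy+Cy=C(r+y)\in V^{(0)}$, so

$$y-E^{m+1}y=F_m(I-E)y\in V^{(m)}.$$

Hence $(I-Q)Cr=(I-Q)Hy=(I-Q)HE^{m+1}y$. Since $I-H=C+E$, we obtain

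$$(I-Q)(I-H)=(I-Q)\big(E+HE^{m+1}H^{-1}C\big).$$

Taking norms gives the result. ∎

For example, let $\tau=1/(4\sqrt{k_c})$ and $4^m\ge\kappa_2(H)\|C\|_2$. Then every iteration reduces the norm of the preconditioned residual by at least one half.

## 8. Conclusion

For fixed $k_c$, the worst-case condition number of the preconditioner in [1] is governed by $\sqrt\nu+\lambda_*\tau^2$. Smoothing the coarse basis with the discarded part of the harmonic operator removes $\lambda_*$ without adding a vector, and the same device gives a convergence bound for general matrices. Eigenproblems on larger patches bring the dimension and the condition number simultaneously within constant factors of the best possible values, with constants determined by the subdomain graph.

The results assume exact arithmetic and exact local eigenvectors, and the dependence on $k_c$ and $\chi$ is not claimed to be optimal. Wider supports make the coarse matrix denser. We have run no numerical experiments, so the effect of this trade-off on computing time remains to be measured.
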